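\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\EE{{\mathbf E}}
\def\PP{{\mathbf P}}
\def\one{{\mathbf 1}}
\def\cO{\mathcal{O}}
\def\cJ{\mathcal{J}}
\def\frb{\mathfrak{b}}
\def\al{\widetilde{\alpha}}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\lm}{lm}

\begin{document}

\title{A sharp lower bound for the minimal exponent of a sum of powers}
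\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluckers, Koll\'ar, and Musta\c{t}\u{a} proved that the minimal exponent and the Milnor number of an isolated hypersurface singularity in $n$ variables satisfy $\al\geq n/(2\mu^{1/n})$, and they asked for stronger inequalities. The best bound one can hope for is $\al\geq n/(\mu^{1/n}+1)$. We prove it, and determine the case of equality, for general linear combinations of perfect powers of arbitrary polynomials, provided that $\mu^{1/n}\geq (4+o(1))\sqrt{n\log n}$. With no condition on $\mu$, we prove for the same singularities that $\al\geq n/(\mu^{1/n}+2)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\in S=\C[x_1,\ldots,x_n]$, with $n\geq 2$, define a hypersurface with an isolated singular point at the origin. Its \emph{Milnor number} $\mu(f)$ is the colength of the ideal $(\partial_1f,\ldots,\partial_nf)$ in the local ring $\cO$ of $\C^n$ at $0$. Its \emph{minimal exponent} $\al(f)$, also known as the Arnold exponent, is the smallest $\alpha$ such that $-\alpha$ is a root of the reduced local Bernstein-Sato polynomial of $f$. This number lies in $(0,n/2]$, the log canonical threshold of $f$ at $0$ is $\min\{\al(f),1\}$, and the singularity is rational precisely when $\al(f)>1$ (see \cite{Saito}).

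A theorem of de Fernex, Ein, and Musta\c{t}\u{a} \cite{dFEM} gives an optimal lower bound for the log canonical threshold of an ideal of finite colength in terms of its multiplicity. The following analogue for hypersurfaces is \cite[Corollary~1.6]{CKM}.

\begin{thm}[Cluckers-Koll\'ar-Musta\c{t}\u{a}]\label{thm_CKM}
For every $f$ as above, we have
$$\mu(f)\geq \frac{1}{2^n}\left(\frac{n}{\al(f)}\right)^n.$$
\end{thm}

Equality holds for an ordinary double point, and the problem of finding stronger inequalities for other singularities is raised in \cite[Remark~3.4]{CKM}. There is a natural candidate. Recall that $f$ has an \emph{ordinary $d$-fold point} if its initial form has degree $d$ and defines a smooth projective hypersurface. In this case $\mu(f)=(d-1)^n$ and $\al(f)=n/d$, so one may ask whether we always have
\begin{equation}\label{eq_expected}
\al(f)\geq\frac{n}{\mu(f)^{1/n}+1}.
\end{equation}

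If $f$ is weighted homogeneous, with weights $w_i\leq 1/2$, then $\mu(f)=\prod_i(w_i^{-1}-1)$ and $\al(f)=\sum_iw_i$, and (\ref{eq_expected}) follows by convexity. Teissier's inequality, proved in \cite{DM2}, is another lower bound for $\al(f)$ that is sharp for ordinary points, but it involves the \L ojasiewicz exponents of the linear sections of $f$ instead of the Milnor number. In positive characteristic, Svoray \cite{Svoray} has conjectured a lower bound for the $F$-pure threshold in terms of the Milnor number and proved it in several cases, including semi-quasi-homogeneous singularities and plane curves.

We do not prove (\ref{eq_expected}) for every $f$. We prove it, in a range of values of $\mu(f)$, for general members of ideals generated by perfect powers. No nondegeneracy or complete intersection condition is imposed on the generators, and their number is arbitrary. Our main result applies to all members of such an ideal.

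\begin{thm}\label{thm_main}
Let $\frb=(g_1^{m_1},\ldots,g_r^{m_r})\subseteq S$, where $m:=\min_jm_j\geq 2$, and assume that $0$ is an isolated point of the zero-locus of $\frb$. Let $c$ be a real number with $\lct_0(\frb)\leq c\leq n$ and put $d=n/c$. If $f\in S$ lies in the integral closure of $\frb\cO$ and has an isolated singularity at $0$, then:
\begin{enumerate}
\item[i)] We have $\mu(f)\geq d^n\cdot\exp\left(-\frac{mc}{m-1}\right)$.
\item[ii)] If
\begin{equation}\label{eq_range}
d\geq 4+32\,\frac{n\log d}{d},
\end{equation}
then $\mu(f)\geq (d-1)^n$. Equality holds only if $d$ is an integer and $f$ has an ordinary $d$-fold point at $0$.
\end{enumerate}
\end{thm}

For every $\epsilon>0$, if $n$ is large enough, then (\ref{eq_range}) holds for all $d\geq (4+\epsilon)\sqrt{n\log n}$.

To pass to minimal exponents we use the lower bound for $\al(f)$ in terms of a log resolution, due to Musta\c{t}\u{a} and Popa \cite{MP} and reproved with the method of Kashiwara and Lichtin by Dirks and Musta\c{t}\u{a} \cite{DM1}.

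\begin{cor}\label{cor_exponent}
With $\frb$ as in Theorem~\ref{thm_main}, let $f=\sum_j\lambda_jg_j^{m_j}$, where $\lambda_1,\ldots,\lambda_r\in\C$ are general.
\begin{enumerate}
\item[i)] We have
$$\al(f)\geq \frac{n}{\mu(f)^{1/n}+1+\frac{1}{m-1}}\geq\frac{n}{\mu(f)^{1/n}+2}.$$
\item[ii)] If $d=\mu(f)^{1/n}+1$ satisfies (\ref{eq_range}), then (\ref{eq_expected}) holds, with equality if and only if $f$ has an ordinary multiple point at $0$.
\end{enumerate}
\end{cor}

For large $n$, the range in ii) goes well beyond the one accessible to log canonical thresholds of hypersurfaces: it includes minimal exponents up to about $\frac14\sqrt{n/\log n}$. In particular, we obtain a numerical criterion for $k$-rational singularities, in the sense of \cite{FL}.

\begin{cor}\label{cor_rational}
Let $f$ be as in Corollary~\ref{cor_exponent} and let $0\leq k<n$ be an integer such that $d=n/(k+1)$ satisfies (\ref{eq_range}). If
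$$\mu(f)<\left(\frac{n}{k+1}-1\right)^n,$$
then $f$ defines a $k$-rational singularity at $0$.
\end{cor}

For a given $k$, the hypothesis on $d$ holds for all large $n$. When $k+1$ divides $n$, the Fermat polynomial of degree $d$ shows that the bound is optimal.

We briefly describe the proof. Let $v$ be a valuation that computes $\lct_0(\frb)$. If $v$ is monomial, a weighted B\'ezout inequality for the partial derivatives of $f$ is enough. For other valuations this can lose an exponential factor (see Example~\ref{eg_loss}). We apply B\'ezout's inequality instead on the critical locus of a large unfolding of $f$. The remaining loss depends on the orders along $v$ of the polynomials needed to detect the log discrepancy of $v$. We then show that when these orders are large, the volume of $v$ exceeds the bound in \cite{dFEM} by enough to make up for the loss.

The use of degenerations to monomial ideals in this context comes from \cite{dFEM} and \cite{DP}. The concave function that we attach to $v$ is of the kind studied in \cite{BC} and \cite{WN}. The restrictions of a valuation to a flag of polynomial subrings also play a role in recent work of Pham, as described in \cite[Section~1.2]{Baily}.

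Section~2 contains the estimates for the volume of a valuation and Section~3 the B\'ezout inequality. We prove Theorem~\ref{thm_main} in Section~4 and the two corollaries in Section~5.

\section{Valuations and leading monomials}

Let $K$ be the fraction field of $S$. We fix a valuation $v=\theta\cdot\ord_E$ of $K$, where $\theta>0$ and $E$ is a prime divisor on a smooth birational model $Y$ of $\C^n$, lying over the origin. Its log discrepancy is $A(v)=\theta\big(1+\ord_E(K_{Y/\C^n})\big)$. We refer to \cite[Chapter~9]{Lazarsfeld} for multiplier ideals and log canonical thresholds.

For nonzero $G_1,\ldots,G_n\in S$, the form $\frac{dG_1}{G_1}\wedge\cdots\wedge\frac{dG_n}{G_n}$ has at most a simple pole along $E$. The Jacobian determinant therefore satisfies
\begin{equation}\label{eq_jac}
v\big(\Jac(G_1,\ldots,G_n)\big)\geq \sum_{i=1}^nv(G_i)-A(v).
\end{equation}

For $1\leq i\leq n$ and $s\geq 0$, we put
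$$a_i(s)=\sup\big\{\min\{v(G),s\}-v(\partial_iG)\ \big|\ G\in\C[x_1,\ldots,x_i],\ \partial_iG\neq 0\big\}$$
and $a_i=\sup_sa_i(s)$. We write $a(s)$ and $a$ for the corresponding vectors. We order the monomials lexicographically, with $x_n>\cdots>x_1$, and denote by $\lm(G)$ the largest monomial of a nonzero $G\in S$.

\begin{lem}\label{lem_radii}
The functions $a_i(s)$ have the following properties:
\begin{enumerate}
\item[i)] They are nondecreasing and $1$-Lipschitz, and $a_i(0)=0$.
\item[ii)] We have $a_i>0$ and $\sum_ia_i\leq A(v)$.
\item[iii)] If $\lm(G)=x^b$, then $\min\{v(G),s\}\leq a(s)\cdot b$ for every $s\geq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $v\geq 0$ on $S$, we have $a_i(s)\leq s$, and taking $G=x_i$ gives $a_i(s)\geq\min\{v(x_i),s\}$. Hence $a_i(0)=0$ and $a_i>0$. The rest of i) holds because $a_i(s)$ is a supremum of nondecreasing $1$-Lipschitz functions.

If $G_i\in\C[x_1,\ldots,x_i]$ for all $i$, then $\Jac(G_1,\ldots,G_n)=\prod_i\partial_iG_i$. The inequality in ii) thus follows from (\ref{eq_jac}).

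For iii), note that if $H\in\C[x_1,\ldots,x_i]$ and $\partial_iH\neq 0$, then
$$\min\{v(\partial_iH),s\}\geq\min\{v(H),s\}-a_i(s).$$
We apply this $b_n$ times with $i=n$, starting with $G$. The result is a nonzero polynomial in $x_1,\ldots,x_{n-1}$, with leading monomial $x_1^{b_1}\cdots x_{n-1}^{b_{n-1}}$. We continue with $\partial_{n-1}$, and so on. We end with a nonzero constant, and therefore $0\geq\min\{v(G),s\}-a(s)\cdot b$.
\end{proof}

In particular, the derivative $a_i'(s)$ exists almost everywhere and $a_i(s)$ is its integral.

For $b\in\Z_{\geq 0}^n$, let
$$W(b)=\max\{v(G)\mid \lm(G)=x^b\}.$$
The maximum exists, since $v$ is discrete and $v(G)\leq a\cdot b$ by Lemma~\ref{lem_radii}. The function $W$ is nonnegative and superadditive. For $q\in\Q_{\geq 0}^n$, let $h(q)$ be the supremum of $W(Nq)/N$, over the positive integers $N$ such that $Nq\in\Z^n$. We extend $h$ to $\R_{\geq 0}^n$ by $h(x)=\sup\{h(q)\mid q\leq x\}$. The resulting function is nondecreasing in each variable, superadditive, and homogeneous of degree $1$; hence it is concave. Moreover, we have
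$$W(b)\leq h(b)\quad\text{and}\quad \min_iv(x_i)\cdot\sum_i\xi_i\leq h(\xi)\leq a\cdot \xi\quad\text{for}\quad \xi\in\R_{\geq 0}^n.$$
The role of the volume of $v$ will be played by
$$V=\int_{\R_{\geq 0}^n}e^{-h(\xi)}\,d\xi.$$

The next lemma bounds the asymptotic function $h$ in terms of individual values of $W$. We put $\one=(1,\ldots,1)$.

\begin{lem}\label{lem_shift}
For every $b\in\Z_{\geq 0}^n$, we have $h(\one+b)\leq A(v)+W(b)$.
\end{lem}

\begin{proof}
Let $G\in S$ have leading term $x^{N(\one+b)}$. Let $\gamma<1/N$ be a rational number, close enough to $1/N$ so that $\lfloor\gamma N(1+b_i)\rfloor=b_i$ for all $i$, and let $I=\cJ(G^{\gamma})\subseteq S$ be the corresponding multiplier ideal.

By \cite[Section~15.8]{Eisenbud}, there are positive integer weights $\omega_1,\ldots,\omega_n$ for which the initial term of $G$ and the initial ideal of $I$ are the lexicographic ones. Consider the automorphism $\Phi$ of $S[t,t^{-1}]$ given by $x_i\mapsto t^{-\omega_i}x_i$. For a suitable $l$, the element $\widetilde{G}=t^l\Phi(G)$ lies in $S[t]$ and restricts to $x^{N(\one+b)}$ for $t=0$. After inverting $t$, the ideal $\cJ(\widetilde{G}^{\gamma})$ is generated by $\Phi(I)$. Hence
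$$\cJ(\widetilde{G}^{\gamma})\subseteq \Phi(I)S[t,t^{-1}]\cap S[t],$$
and the restriction of the right-hand side to $t=0$ is ${\rm in}(I)$. The Restriction theorem \cite[Theorem~9.5.1]{Lazarsfeld} now gives
$$(x^b)=\cJ\big((x^{N(\one+b)})^{\gamma}\big)\subseteq {\rm in}(I).$$

We can thus find $H\in I$ with $\lm(H)=x^b$. By the definition of multiplier ideals, we have
$$W(b)\geq v(H)>\gamma v(G)-A(v).$$
We conclude by letting $\gamma$ go to $1/N$ and taking the supremum over $G$ and $N$.
\end{proof}

We now fix a real number $c\geq A(v)$ and put
\begin{equation}\label{eq_notation}
d=n/c,\qquad \delta=c-\sum_ia_i\geq 0,\qquad \Delta=\log V-n\log d.
\end{equation}
For $x\geq 0$, we also consider
$$M(x)=\sum_{i=1}^n\int_{\{s\,\mid\, s-a_i(s)>x\}}a_i'(s)\,ds.$$
This is a nonincreasing function of $x$. It measures how far the $a_i(s)$ are from the functions $\min\{s,a_i\}$, which are the ones we get when $v$ is monomial in $x_1,\ldots,x_n$.

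\begin{prop}\label{prop_volume}
With this notation, we have:
\begin{enumerate}
\item[i)] $\Delta\geq d\delta+\sum_i\int_{1/d}^{a_i}\left(d-\frac1x\right)dx$. In particular, $\Delta\geq 0$.
\item[ii)] $M(0)\leq 6c\Delta$.
\item[iii)] $M(x)\leq \frac{2}{d}\left(1+\frac{4c}{x}\right)\Delta$ for every $x>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $h(\xi)\leq a\cdot \xi$, we have $V\geq\prod_ia_i^{-1}$, that is, $\Delta\geq-\sum_i\log(da_i)$. This is the inequality in i), because $\sum_i(da_i-1)=-d\delta$. Each of the integrals in i) is nonnegative.

For the other two assertions we use probabilistic language. Let $X=(X_1,\ldots,X_n)$ be a random vector in $\R_{\geq 0}^n$ with density $\rho(\xi)=d^ne^{-d\sum_i\xi_i}$. Jensen's inequality gives
$$\log V=\log\EE\big[e^{-h(X)}/\rho(X)\big]\geq-\EE[h(X)]-n\log d+n.$$
Since $h$ is homogeneous, we may equally well use the vector $d^2X$. From now on we denote the latter by $X$; its coordinates are independent exponential variables of mean $d$. With the density $d^{-n}e^{-\sum_i\xi_i/d}$ of this vector, the same inequality reads
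\begin{equation}\label{eq_jensen}
\Delta\geq n-\EE[h(X)].
\end{equation}

Fix $\kappa>0$. Given $X$, let $B_1,\ldots,B_n$ be independent Poisson variables, with $B_i$ of mean $\kappa X_i/d$. By a classical computation, the $B_i$ are independent, with
$$\PP(B_i=l)=\frac{\kappa^l}{(1+\kappa)^{l+1}}\quad\text{and}\quad\EE[B_i]=\kappa.$$
Moreover, given $B=(B_1,\ldots,B_n)$, the density of $X_i$ is proportional to $\xi^{B_i}e^{-(1+\kappa)\xi/d}$. Hence $\EE[X\mid B]=\frac{d}{1+\kappa}(\one+B)$. The concavity of $h$ and Lemma~\ref{lem_shift} give
\begin{equation}\label{eq_mean}
\EE[h(X)]\leq\frac{d}{1+\kappa}\,\EE[h(\one+B)]\leq\frac{d}{1+\kappa}\big(c+\EE[W(B)]\big).
\end{equation}

We next estimate $W$. Lemma~\ref{lem_radii}iii) shows that $W(b)\leq a\big(W(b)\big)\cdot b$, and also that $W(b)<s$ whenever $a(s)\cdot b<s$. Therefore
\begin{equation}\label{eq_W}
W(b)\leq a\cdot b-\sum_ib_i\int_{W(b)}^{\infty}a_i'(s)\,ds\leq a\cdot b-\sum_ib_i\int_{\{s\,\mid\, a(s)\cdot b<s\}}a_i'(s)\,ds.
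\end{equation}
Let $B'$ be independent of $B$, with the same distribution as the $B_i$. For every $l$, we have
$$l\cdot\PP(B_i=l)=\kappa\cdot\PP(1+B_i+B'=l).$$
If we put
$$Y_i(s)=a(s)\cdot B+a_i(s)B'\quad\text{and}\quad P_i(s)=\PP\big(Y_i(s)<s-a_i(s)\big),$$
then by taking expectations in (\ref{eq_W}) we get
$$\EE[W(B)]\leq\kappa c-\kappa\sum_i\int_0^{\infty}a_i'(s)P_i(s)\,ds.$$
Since $cd=n$, combining this with (\ref{eq_jensen}) and (\ref{eq_mean}) gives
\begin{equation}\label{eq_gain}
\Delta\geq\frac{\kappa d}{1+\kappa}\sum_i\int_0^{\infty}a_i'(s)P_i(s)\,ds.
\end{equation}

If $s>a_i(s)$, then $P_i(s)\geq\PP(B=0,\,B'=0)=(1+\kappa)^{-n-1}$. For $\kappa=1/(n+1)$, we deduce from (\ref{eq_gain}) that
$$M(0)\leq\frac{(1+\kappa)^{n+2}}{\kappa d}\,\Delta\leq\frac{e(n+2)}{d}\,\Delta\leq 6c\Delta,$$
where we used $n\geq 2$. This proves ii).

Finally, let $\kappa=x/(4c)$. Then $\EE[Y_i(s)]\leq 2\kappa c=x/2$. By Markov's inequality, we have $P_i(s)\geq 1/2$ whenever $s-a_i(s)>x$, and iii) follows from (\ref{eq_gain}).
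\end{proof}

\section{A B\'ezout inequality for the Milnor number}

We keep the notation of the previous section and consider $f\in S$ with an isolated critical point at $0$. The following example shows why the partial derivatives of $f$ are not enough for our purpose.

\begin{eg}\label{eg_loss}
Let $f=q^2+x_1^D+\cdots+x_n^D$, where $q$ is a general quadratic form, $n\geq 3$, and $D$ is large. On the blow-up of the origin, consider the valuation $v$ that is monomial with respect to the exceptional divisor and the strict transform of $(q=0)$, with $v(x_i)=1/D$ and $v(q)=1/2$. We have $v(f)=1$, but every nonzero linear combination of the $\partial_if$ has order only $\frac12+\frac1D$. Comparing the Jacobian ideal with the valuation ideals of $v$ thus produces a factor close to $2^{-n}$.
\end{eg}

\begin{defi}\label{def_adapted}
Let $0<\sigma<1$. We say that $v$ is \emph{$\sigma$-adapted} to $f$ if we can write $df$ as a finite sum $\sum_jq_j\,dp_j$, with $p_j\in S$ and $q_j\in K$, such that for some $u_j\in[0,\sigma]$ we have
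$$v(p_j)\geq u_j\quad\text{and}\quad v(q_j)\geq 1-u_j\quad\text{for all } j.$$
\end{defi}

\begin{prop}\label{prop_bezout}
If $v$ is $\sigma$-adapted to $f$, then
$$\log\mu(f)\geq\log V-\frac{A(v)}{1-\sigma}+\sum_{i=1}^n\int_0^{\sigma}\frac{a_i(s)}{(1-s)^2}\,ds.$$
\end{prop}

\begin{proof}
To the family in Definition~\ref{def_adapted} we may add any pair $(p,u)$ with $0\leq u\leq\min\{v(p),\sigma\}$, by giving it the coefficient $q=0$. We may thus assume that the family is indexed by $1\leq j\leq N$, that $u_1\leq\cdots\leq u_N$, and that $(p_j,u_j)=(x_j,0)$ for $j\leq n$. More pairs will be added at the end of the proof.

\smallskip

\noindent{\bf Step 1. Relations between the $dp_j$.} For a subset $I$ of $\{1,\ldots,N\}$ with $n$ elements, let $\Jac_I$ be the Jacobian determinant of $(p_l)_{l\in I}$. For $n\leq j\leq N$, put
$$D_j=\max\Big\{\sum_{l\in I}u_l-v(\Jac_I)\ \Big|\ I\subseteq\{1,\ldots,j\},\ \Jac_I\neq 0\Big\}.$$
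We have $D_n=0$, and $D_N\leq A(v)$ by (\ref{eq_jac}). For $j>n$, let
$$\ell_j=D_j-D_{j-1}\geq 0\quad\text{and}\quad r_j=1-u_j+\ell_j>0.$$

Given $j>n$, choose $I$ that computes $D_{j-1}$ and express $dp_j$ in the basis $(dp_l)_{l\in I}$. By Cramer's rule, the coefficient of $dp_l$ is $\pm\Jac_{I'}/\Jac_I$, where $I'=(I\smallsetminus\{l\})\cup\{j\}$. Its order along $v$ is at least $u_j-u_l-\ell_j$. We thus get a relation $\sum_l\rho_{jl}\,dp_l=0$, with coefficients in $K$, such that
\begin{equation}\label{eq_relations}
\rho_{jj}=1,\qquad \rho_{jl}=0\ \text{ for } l>j,\qquad v(\rho_{jl})+r_j\geq 1-u_l\ \text{ for all } l.
\end{equation}
These $N-n$ relations form a basis of the space of $K$-linear relations between the $dp_l$.

\smallskip

\noindent{\bf Step 2. A valuation on the critical locus of an unfolding.} Consider the polynomial ring $T=S[y_{n+1},\ldots,y_N]$ and its elements
$$y_i=-\partial_if-\sum_{j>n}y_j\,\partial_ip_j\quad\text{for}\quad 1\leq i\leq n.$$
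By construction, we have $df+\sum_{l=1}^Ny_l\,dp_l=0$. If $T_0$ is the localization of $T$ at the origin, then
$$T_0/(y_1,\ldots,y_N)\simeq\cO/(\partial_1f,\ldots,\partial_nf)$$
has length $\mu:=\mu(f)$.

The vector $(y_l+q_l)_l$ is a relation between the $dp_l$. There are thus unique $z_{n+1},\ldots,z_N$ in $K[y_{n+1},\ldots,y_N]$ such that
\begin{equation}\label{eq_change}
y_l=-q_l+\sum_{j>n}\rho_{jl}z_j\quad\text{for}\quad 1\leq l\leq N.
\end{equation}
For $l>n$, these equations give a unitriangular change of variables, so that $K[y_{n+1},\ldots,y_N]=K[z_{n+1},\ldots,z_N]$. We define a valuation $\widehat{v}$ on this ring by
$$\widehat{v}\Big(\sum_{\beta}F_{\beta}z^{\beta}\Big)=\min_{\beta}\big\{v(F_{\beta})+r\cdot\beta\big\}.$$
It follows from (\ref{eq_relations}) and (\ref{eq_change}) that
\begin{equation}\label{eq_order_y}
\widehat{v}(y_l)\geq 1-u_l>0\quad\text{for}\quad 1\leq l\leq N.
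\end{equation}
Since we also have $\widehat{v}(x_i)>0$ for all $i$, the center of $\widehat{v}$ on ${\rm Spec}(T)$ is the origin.

\smallskip

\noindent{\bf Step 3. Counting.} For $\lambda>0$, let $L(\lambda)$ be the colength of the ideal $\{\widehat{v}\geq\lambda\}$ in $T_0$. If $e_1,\ldots,e_{\mu}$ span $T_0$ modulo $(y_1,\ldots,y_N)$, then the products of the $e_i$ with the monomials in $y_1,\ldots,y_N$ span $T_0$ modulo any power of this ideal. Using (\ref{eq_order_y}), we get
\begin{equation}\label{eq_upper}
L(\lambda)\leq\mu\cdot\#\Big\{\gamma\in\Z_{\geq 0}^N\ \Big|\ \sum_l(1-u_l)\gamma_l<\lambda\Big\}.
\end{equation}

For a lower bound, consider a nonzero $G\in T$ as a polynomial in $y_{n+1},\ldots,y_N$, with coefficients in $S$. Let $G_{\beta}y^{\beta}$ be its leading term for the lexicographic order with $y_{n+1}>\cdots>y_N$, and let $x^b=\lm(G_{\beta})$. For $l>n$, the difference $y_l-z_l$ is an affine function of $z_{l+1},\ldots,z_N$. Hence $G_{\beta}$ is also the coefficient of $z^{\beta}$ in $G$, and
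$$\widehat{v}(G)\leq v(G_{\beta})+r\cdot\beta\leq W(b)+r\cdot\beta.$$
It follows that the monomials $x^by^{\beta}$ with $W(b)+r\cdot\beta<\lambda$ are linearly independent modulo $\{\widehat{v}\geq\lambda\}$, so that
\begin{equation}\label{eq_lower}
L(\lambda)\geq\#\big\{(b,\beta)\in\Z_{\geq 0}^n\times\Z_{\geq 0}^{N-n}\mid W(b)+r\cdot\beta<\lambda\big\}.
\end{equation}

We multiply (\ref{eq_upper}) and (\ref{eq_lower}) by $\tau e^{-\tau\lambda}$, with $\tau>0$, and integrate over $\lambda$. This gives
$$\sum_be^{-\tau W(b)}\cdot\prod_{j>n}\frac{1}{1-e^{-\tau r_j}}\leq\mu\cdot\prod_{l=1}^N\frac{1}{1-e^{-\tau(1-u_l)}}.$$
Since $W(b)\leq h(\xi)$ for $\xi\in b+[0,1)^n$, the sum on the left is at least $\int e^{-\tau h}=\tau^{-n}V$. Letting $\tau$ go to $0$, we obtain $\mu\geq V\cdot\prod_{j>n}\frac{1-u_j}{r_j}$, and therefore
\begin{equation}\label{eq_finite}
\log\mu\geq\log V-\sum_{j>n}\frac{\ell_j}{1-u_j}.
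\end{equation}

\smallskip

\noindent{\bf Step 4. Choosing the family.} For $s\in[0,\sigma]$, let $D(s)=D_j$, where $j$ is the largest index with $u_j\leq s$. Thus $D(s)$ is the sum of the $\ell_j$ with $u_j\leq s$. Since $\frac{1}{1-u}=\frac{1}{1-\sigma}-\int_u^{\sigma}\frac{ds}{(1-s)^2}$, we have
\begin{equation}\label{eq_parts}
\sum_{j>n}\frac{\ell_j}{1-u_j}=\frac{D_N}{1-\sigma}-\int_0^{\sigma}\frac{D(s)}{(1-s)^2}\,ds.
\end{equation}

Fix $\eta>0$. For every multiple $s$ of $\eta$ in $[0,\sigma]$ and every $i$, choose $G_{i,s}\in\C[x_1,\ldots,x_i]$ that achieves the supremum defining $a_i(s)$ up to an error of at most $\eta$. We include in our family all pairs $\big(G_{i,s},\min\{v(G_{i,s}),s\}\big)$. The Jacobian matrix of $G_{1,s},\ldots,G_{n,s}$ is triangular, hence $D(s)\geq\sum_ia_i(s)-n\eta$ for these values of $s$. By Lemma~\ref{lem_radii}i), we get
$$D(s)\geq\sum_ia_i(s)-2n\eta\quad\text{for all}\quad s\in[0,\sigma].$$
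The proposition follows from (\ref{eq_finite}), (\ref{eq_parts}), and the inequality $D_N\leq A(v)$, by letting $\eta$ go to $0$.
\end{proof}

\section{Proof of the main theorem}

We first prove a more general statement, formulated in terms of valuations.

\begin{thm}\label{thm_valuative}
Let $f\in S$ have an isolated critical point at $0$ and let $v$ be a divisorial valuation centered at $0$ that is $\sigma$-adapted to $f$. Suppose that $A(v)\leq c\leq n$ and put $d=n/c$.
\begin{enumerate}
\item[i)] We have $\mu(f)\geq d^n\cdot\exp\left(-\frac{c}{1-\sigma}\right)$.
\item[ii)] If $\sigma\leq 1/2$ and (\ref{eq_range}) holds, then $\mu(f)\geq (d-1)^n$, and equality implies $v=\frac1d\ord_0$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the notation in (\ref{eq_notation}). The first assertion follows from Proposition~\ref{prop_bezout}, since $\Delta\geq 0$ and $a_i(s)\geq 0$.

For ii), we may take $\sigma=1/2$. Since $d\geq 1$, condition (\ref{eq_range}) implies $d\geq 4$. We put $w=1/d$ and
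$$\varphi(s)=\frac{1}{1-\min\{s,1/2\}}\quad\text{for}\quad s\geq 0.$$
This function is nondecreasing and $4$-Lipschitz, with values in $[1,2]$. Integration by parts gives
$$\int_0^{1/2}\frac{a_i(s)}{(1-s)^2}\,ds=2a_i-\int_0^{\infty}a_i'(s)\varphi(s)\,ds,$$
and a change of variable gives $\int_0^{\infty}a_i'(s)\varphi\big(a_i(s)\big)ds=\int_0^{a_i}\varphi(x)dx$. Proposition~\ref{prop_bezout} thus implies
\begin{equation}\label{eq_split}
\log\mu(f)\geq n\log d+\Delta-L_1-L_2,
\end{equation}
where
$$L_1=2\delta+\sum_i\int_0^{a_i}\varphi(x)\,dx\quad\text{and}\quad L_2=\sum_i\int_0^{\infty}a_i'(s)\Big(\varphi(s)-\varphi\big(a_i(s)\big)\Big)ds.$$

We begin with $L_1$. Since $\int_0^w\varphi=-\log(1-w)$ and $\sum_i(a_i-w)=-\delta$, we have
$$L_1=-n\log(1-w)+\big(2-\varphi(w)\big)\delta+\sum_i\int_w^{a_i}\big(\varphi(x)-\varphi(w)\big)dx.$$
For $x\in(0,1/2]$ different from $w$, we have
$$0<\frac{\varphi(x)-\varphi(w)}{d-1/x}=\frac{x}{1-x}\cdot\frac{1}{d-1}\leq\frac{1}{d-1}.$$
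The same bounds for the quotient hold when $x>1/2$, since there the numerator is constant and the denominator increases. Moreover, we have $2-\varphi(w)\leq 1\leq d/(d-1)$. We deduce from Proposition~\ref{prop_volume}i) that
\begin{equation}\label{eq_L1}
L_1\leq-n\log(1-w)+\frac{\Delta}{d-1}.
\end{equation}

We turn to $L_2$. Since $\varphi(s)-\varphi\big(a_i(s)\big)\leq\min\big\{1,4(s-a_i(s))\big\}$, Fubini's theorem gives
$$L_2\leq 4\int_0^{1/4}M(x)\,dx.$$
We bound $M$ by Proposition~\ref{prop_volume}ii) on $[0,w]$ and by Proposition~\ref{prop_volume}iii) on $[w,1/4]$. As $24<32\log 4$, we obtain
\begin{equation}\label{eq_L2}
L_2\leq\frac{24c+2+32c\log(d/4)}{d}\,\Delta\leq\frac{2+32c\log d}{d}\,\Delta.
\end{equation}

By combining (\ref{eq_split}), (\ref{eq_L1}), and (\ref{eq_L2}), we get
$$\log\mu(f)\geq n\log(d-1)+\left(1-\frac{1}{d-1}-\frac{2+32c\log d}{d}\right)\Delta.$$
The coefficient of $\Delta$ is positive, by (\ref{eq_range}) and the inequality $\frac{1}{d-1}<\frac2d$. Since $\Delta\geq 0$, we conclude that $\mu(f)\geq(d-1)^n$.

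Suppose now that equality holds, so that $\Delta=0$. Proposition~\ref{prop_volume} then gives $a_i=w$ for all $i$ and $M(0)=0$. Since $s-a_i(s)$ is nondecreasing, the set where it is positive is an interval $(s_i,\infty)$. The vanishing of $M(0)$ means that $a_i(s)$ is constant on this interval. Hence $s_i=a_i=w$ and $a_i(w)=w$.

As $v$ is discrete, there are $G_i\in\C[x_1,\ldots,x_i]$ with $v(G_i)\geq w$ and $v(\partial_iG_i)=0$. These form a system of local coordinates at $0$, and thus $v\geq w\cdot\ord_0$. On the other hand, Lemma~\ref{lem_radii}iii) gives $v(G)\leq w\cdot\deg(G)$ for every nonzero homogeneous $G$. Therefore $v$ and $w\cdot\ord_0$ agree on homogeneous polynomials, and hence on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Adding large powers of $x_1,\ldots,x_n$ to the generators of $\frb$ changes neither $\frb\cO$ nor $m$. We may thus assume that $\frb$ is supported at $0$, in which case $f$ lies in the integral closure $\overline{\frb}\subseteq S$.

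Let $\pi\colon Y\to\C^n$ be a log resolution of $\frb$ that is an isomorphism away from $0$, and write $\frb\cO_Y=\overline{\frb}\cO_Y=\cO_Y(-F)$, where $F=\sum_iN_iE_i$. Let $f_0$ be a general linear combination of the $g_j^{m_j}$. We claim that $f_0$ has an isolated singularity at $0$ and that
\begin{equation}\label{eq_general}
\mu(f)\geq\mu(f_0).
\end{equation}

Consider the vector space $\Lambda$ spanned by $f$ and the $g_j^{m_j}$. For a nonzero $g\in\Lambda$, we write ${\rm div}(g\circ\pi)=F+H_g$. Since $F$ is proper, the set $U$ of those $g$ such that $H_g$ is transverse to all strata of $F_{\rm red}$ is Zariski open in $\Lambda$. It contains $f_0$, by Bertini's theorem. Every $g\in U$ has an isolated singularity at $0$, and A'Campo's formula \cite{ACampo} gives
$$1+(-1)^{n-1}\mu(g)=\sum_iN_i\cdot\chi\Big(E_i\smallsetminus\Big(H_g\cup\bigcup_{j\neq i}E_j\Big)\Big).$$
The right-hand side is locally constant on the connected set $U$. Hence $\mu(f_0)$ is the Milnor number of a general member of $\Lambda$, and (\ref{eq_general}) follows from the upper semicontinuity of Milnor numbers.

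Choose a divisor $E_i$ that computes $\lct_0(\frb)$ and let $v=\frac{1}{N_i}\ord_{E_i}$. We have $A(v)=\lct_0(\frb)\leq c$ and $v(g_j)\geq 1/m_j$ for all $j$. If $f_0=\sum_j\lambda_jg_j^{m_j}$, then
$$df_0=\sum_jm_j\lambda_jg_j^{m_j-1}\,dg_j.$$
Taking $u_j=1/m_j$, we see that $v$ is $\frac1m$-adapted to $f_0$. Both inequalities now follow from Theorem~\ref{thm_valuative} and (\ref{eq_general}).

Finally, suppose that (\ref{eq_range}) holds and $\mu(f)=(d-1)^n$. Then $\mu(f_0)=(d-1)^n$ as well, hence $v=\frac1d\ord_0$. Since $v(f)\geq 1$, we get $\ord_0(f)\geq d$. We always have $\mu(f)\geq(\ord_0(f)-1)^n$, with equality only for an ordinary multiple point (see \cite[Corollary~12.4]{Fulton}). Therefore $f$ has an ordinary $d$-fold point.
\end{proof}

\section{Applications to the minimal exponent}

In this section $f=\sum_j\lambda_jg_j^{m_j}$, with general coefficients. By Bertini's theorem, the hypersurface defined by $f$ is smooth away from the zero-locus of $\frb$, so it has an isolated singularity at $0$.

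We need the following result, see \cite[Corollary~D]{MP} or \cite[Corollary~1.5]{DM1}. Suppose that $D$ is a reduced divisor on a smooth variety $X$ and that $Y\to X$ is a log resolution which is an isomorphism over $X\smallsetminus D$ and on which the strict transform of $D$ is smooth. Then the minimal exponent of $D$ is at least the minimum of $A(\ord_E)/\ord_E(D)$, over the exceptional prime divisors $E$ on $Y$. In a neighborhood of $0$, a log resolution of $\frb$ that is an isomorphism away from $0$ is such a resolution for the divisor of $f$. As observed in \cite[Proposition~3.1 and Remark~3.2]{CKM}, this gives
\begin{equation}\label{eq_resolution}
\al(f)\geq\lct_0(\frb).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor_exponent}]
By (\ref{eq_resolution}), we may apply Theorem~\ref{thm_main}i) with $c=\al(f)$. We get
$$\mu(f)^{1/n}\geq\frac nc\cdot\exp\left(-\frac{m}{m-1}\cdot\frac cn\right)\geq\frac nc-\frac{m}{m-1},$$
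which proves i).

For ii), let $d=\mu(f)^{1/n}+1$ and suppose that $\al(f)\leq n/d$. By (\ref{eq_resolution}), Theorem~\ref{thm_main}ii) applies with $c=n/d$. By the choice of $d$, we are in the case of equality. Hence $f$ has an ordinary $d$-fold point, and $\al(f)=n/d$. This proves (\ref{eq_expected}) and shows that equality can hold only for ordinary multiple points. The converse was noted in the Introduction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_rational}]
A hypersurface singularity is $k$-rational if and only if its minimal exponent is larger than $k+1$; see Saito's appendix to \cite{FL}, or \cite{MP2}. If our singularity is not $k$-rational, then (\ref{eq_resolution}) gives $\lct_0(\frb)\leq k+1$. Theorem~\ref{thm_main}ii), with $c=k+1$, then contradicts the assumption on $\mu(f)$.
\end{proof}

\begin{rmk}
Two things are missing for a proof of (\ref{eq_expected}) in general. First, the special form of $f$ was only used to find a $\frac12$-adapted valuation with $A(v)\leq\al(f)$. Theorem~\ref{thm_valuative} applies to every singularity that admits such a valuation, but we do not know how to treat the others. Second, condition (\ref{eq_range}) is needed for the gain in Proposition~\ref{prop_volume} to outweigh the term $L_2$. Without it, we only obtain the constant $1+\frac{1}{m-1}$ in place of $1$.
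\end{rmk}

\end{document}
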